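\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\car}[1]{|#1|_{\mathrm{car}}}
\newcommand{\kob}[1]{|#1|_{\mathrm{kob}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Car}{Car}

\begin{document}
\title[Elementary characterizations via universal sets]
{Elementary characterizations of three domains via universal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Agler, Lykova and
Young which recognizes the symmetrized bidisc
\[
G=\{(z+w,zw):|z|<1,\ |w|<1\}
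\]
from its Carath\'eodory extremal functions, and of the companion results for
the disc and bidisc. The solution of the extremal problems on $G$, which the
original proof quotes, is obtained here by polynomial interpolation.
\end{abstract}
\maketitle

\section*{Introduction}

The Carath\'eodory distance on a domain $\Omega\subset\C^n$ is a supremum
over all holomorphic maps from $\Omega$ to the unit disc $\D$. A family of
such maps is \emph{universal} if the supremum, and its infinitesimal analogue,
is always attained within the family. Examples are the identity map on $\D$,
the pair of co-ordinate functions on $\D^2$, and the functions
\begin{equation}\label{Phi}
\Phi_\omega(s,p)=\frac{2\omega p-s}{2-\omega s}
\end{equation}
on $G$, where $\omega$ runs over the unit circle $\T$.

Agler, Lykova and Young \cite{ALY} showed that, among Lempert domains, each of
these three domains is determined by the form of its universal set. Their
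theorem on $G$ draws on three substantial results: that $G$ is a Lempert
domain, that the family \eqref{Phi} is universal \cite{AY04,Cos,JP}, and that
complex geodesics in $G$ are unique \cite{AY06,Mem}. Their theorem on $\D^2$
draws on the classification of balanced sets in \cite{AM}. Our question is
\emph{how much of this theory do the characterizations require?}

None of it need be assumed. To recognize a domain from its universal set, one
has only to see that a certain map has open and closed range. That argument is
of a familiar kind, and its closest antecedents are in the work of Kosi\'nski
and Zwonek \cite{KZ} and of Bracci, Kosi\'nski and Zwonek \cite{BKZ}.

The real difficulty is in the opposite implication for $G$, which contains the
Agler--Young theorem that $G$ is a Lempert domain with universal set
\eqref{Phi}. Our main contribution is a short proof of this fact. We pass to a
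half-plane in which the best $\omega$ sits at infinity, and fit the graph of a
real cubic to the data. Maximality forces the cubic to be a quadratic, and
then forces its graph to lie in the domain. This graph is the required complex
geodesic.

Section \ref{problems} contains the definitions and the open-and-closed
argument, which is applied to the disc and bidisc in Section \ref{bidisc}. The
main result, Theorem \ref{main}, is proved in Section \ref{symm}. In Section
\ref{remarks} we compare the proof with earlier ones. We use only textbook
tools, such as the Schwarz--Pick lemma, the inverse function theorem and the
theorems of Montel and Hurwitz.

\section{Extremal problems and universal sets}\label{problems}

We keep the terminology of \cite{ALY}. A \emph{domain} is a nonempty connected
open subset of some $\C^n$, $n\ge1$, and $V(U)$ is the set of holomorphic maps
from $U$ to $V$. A \emph{datum} $\delta$ in $U$ is either a pair
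$(\mu_1,\mu_2)\in U\times U$ (\emph{discrete}) or a pair
$(\mu,X)\in U\times\C^n$ (\emph{infinitesimal}). It is \emph{nondegenerate} if
$\mu_1\ne\mu_2$, respectively $X\ne0$. Its image $F(\delta)$ under a
holomorphic map is $(F(\mu_1),F(\mu_2))$, respectively $(F(\mu),F'(\mu)X)$.
The two kinds of datum in $\D$ have moduli
\[
|(z_1,z_2)|=\tanh^{-1}\left|\frac{z_1-z_2}{1-\bar z_2z_1}\right|,
\qquad |(z,X)|=\frac{|X|}{1-|z|^2}.
\]
For a datum $\delta$ in $U$ put
\[
\car\delta=\sup_{C\in\D(U)}|C(\delta)|,\qquad
\kob\delta=\inf\{|\zeta|: g\in U(\D),\ g(\zeta)=\delta\},
\]
where $\zeta$ denotes a datum in $\D$. The Schwarz--Pick lemma gives
$\car\delta\le\kob\delta$. A function $C$ attaining the supremum is said to
\emph{solve} $\Car\delta$.

\begin{definition}
A subset of $\D(U)$ is a \emph{universal set} for $U$ if it contains a
solution of $\Car\delta$ for each nondegenerate $\delta$. It is \emph{minimal}
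if no proper subset is universal. A domain $U$ is a \emph{Lempert domain} if
it is taut and $0<\car\delta=\kob\delta$ for each nondegenerate $\delta$.
\end{definition}

Here \emph{taut} means that every sequence in $U(\D)$ has a subsequence which
either converges locally uniformly to an element of $U(\D)$ or is compactly
divergent. All these notions are biholomorphically invariant.

\begin{lemma}\label{rigid}
Let $\Omega\subset\C^n$ be a Lempert domain, let $D\subset\C^N$ be a domain
and let $F\in D(\Omega)$. Suppose that $\Omega$ has a universal set whose
members are all of the form $\varphi\circ F$ with $\varphi\in\D(D)$. Then
$n\le N$, and if $n=N$ then $F$ maps $\Omega$ biholomorphically onto $D$.
\end{lemma}

\begin{proof}
For every nondegenerate datum $\delta$ in $\Omega$ the hypotheses give
\begin{equation}\label{expand}
0<\kob\delta=\car\delta\le\car{F(\delta)},
\end{equation}
so $F(\delta)$ is nondegenerate. Thus $F$ and all its derivatives $F'(\mu)$
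are injective. Hence $n\le N$, and if $n=N$ then $F$ is biholomorphic onto an
open subset of $D$. As $D$ is connected, it remains to show that $F(\Omega)$
is closed in $D$.

Let $F(\mu_j)\to\lambda\in D$. After discarding finitely many terms, we may
assume that all the $F(\mu_j)$ lie in a ball centred at $F(\mu_1)$ whose
double lies in $D$. Then $\car{(F(\mu_1),F(\mu_j))}\le\tanh^{-1}\frac12$ by
the Schwarz lemma. By \eqref{expand} there are $g_j\in\Omega(\D)$ and
$z_j\in\D$ with
\[
g_j(0)=\mu_1,\qquad g_j(z_j)=\mu_j,\qquad |z_j|\le\tfrac23
\]
(take $g_j$ constant if $\mu_j=\mu_1$). Since $g_j(0)$ is fixed and $\Omega$
is taut, along a subsequence $g_j\to g\in\Omega(\D)$ and $z_j\to z\in\D$.
Therefore $\lambda=F(g(z))\in F(\Omega)$.
\end{proof}

\section{The disc and the bidisc}\label{bidisc}

The next two results are \cite[Theorems 2.1 and 2.3]{ALY}. They are not needed
in Section \ref{symm}.

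\begin{theorem}
A Lempert domain having a universal set $\{\Psi\}$ with one element is
biholomorphic to $\D$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{rigid} with $D=\D$ and $F=\Psi$.
\end{proof}

\begin{theorem}
A Lempert domain $\Omega$ has a minimal universal set with two elements if and
only if it is biholomorphic to $\D^2$.
\end{theorem}

\begin{proof}
Let $\{\Psi_1,\Psi_2\}$ be a minimal universal set. By Lemma \ref{rigid},
either $(\Psi_1,\Psi_2)$ maps $\Omega$ biholomorphically onto $\D^2$ or
$\Omega\subset\C$. Suppose the latter, and take a nondegenerate datum
$\delta$; say $\Psi_1$ solves $\Car\delta$. By tautness the infimum
$\kob\delta$ is attained, by $g$ and $\zeta$ say. Then
$|\Psi_1\circ g(\zeta)|=|\zeta|>0$, so $\Psi_1\circ g$ is an automorphism of
$\D$, and after reparametrizing $g$ it is the identity. Now $g\circ\Psi_1$ is
the identity on the open set $g(\D)$, hence on $\Omega$. Thus
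$\Psi_1:\Omega\to\D$ is biholomorphic and $\{\Psi_1\}$ is universal, which
contradicts minimality.

Conversely, let $\delta$ be a nondegenerate datum in $\D^2$ with components
$\delta^1,\delta^2$, and suppose that $|\delta^1|\ge|\delta^2|$. There is
$f\in\D(\D)$ with $f(\delta^1)=\delta^2$: move both base points to $0$ and
multiply by a constant. The disc $z\mapsto(z,f(z))$ shows that
$\kob\delta\le|\delta^1|$, so the first co-ordinate solves $\Car\delta$. By
symmetry the two co-ordinates form a universal set. It is minimal because
neither is injective.
\end{proof}

\section{The symmetrized bidisc}\label{symm}

\subsection{Complex geodesics in $G$ by interpolation}

The following description of $G$ is well known \cite[Theorem 2.1]{AY04}. It
shows in particular that $\Phi_\omega\in\D(G)$ for $\omega\in\T$.

\begin{lemma}\label{member}
A point $(s,p)\in\C^2$ lies in $G$ if and only if
$|2\omega p-s|<|2-\omega s|$ for all $\omega\in\T$.
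\end{lemma}

\begin{proof}
Write $(s,p)=(z+w,zw)$ with $z,w\in\C$. For $\omega\in\T$,
\[
|2-\omega s|^2-|2\omega p-s|^2
=2(1-|z|^2)|1-\omega w|^2+2(1-|w|^2)|1-\omega z|^2,
\]
which is positive if $z,w\in\D$. Conversely, suppose it is positive for all
$\omega$. Then $z,w\notin\T$ (otherwise take $\omega=\bar z$ or $\bar w$), and
\[
\frac{1-|z|^2}{|1-\omega z|^2}+\frac{1-|w|^2}{|1-\omega w|^2}>0 .
\]
The first term has mean $1$ over $\T$ if $|z|<1$ and mean $-1$ if $|z|>1$, and
likewise for the second. Hence $z,w\in\D$.
\end{proof}

We come to the theorem of Agler and Young \cite{AY04}; see also
\cite{Cos,JP}.

\begin{theorem}\label{AY}
$G$ is a Lempert domain and $\{\Phi_\omega:\omega\in\T\}$ is a universal set
for $G$.
\end{theorem}

The proof takes place over the upper half-plane $\HH$. Let
\[
\widetilde G=\{(u,v)\in\C^2:u\pm\sqrt v\in\HH\},
\]
and define functions on $\HH\times\C$ by
\[
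\varphi_t(u,v)=u+\frac{v}{t-u}\quad(t\in\R),\qquad \varphi_\infty(u,v)=u.
\]

\begin{lemma}\label{model}
Let $\tau\in\T$ and let $m$ be a M\"obius map of $\D$ onto $\HH$ with
$m(\bar\tau)=\infty$. Then
\[
M(z+w,zw)=\Big(\tfrac12\big(m(z)+m(w)\big),\ \tfrac14\big(m(z)-m(w)\big)^2\Big)
\]
defines a biholomorphic map $M:G\to\widetilde G$, and
$m\circ(-\Phi_\omega)=\varphi_{m(\bar\omega)}\circ M$ for all $\omega\in\T$.
\end{lemma}

\begin{proof}
$G$ and $\widetilde G$ parametrize unordered pairs of points of $\D$ and
$\HH$, and $M$ is the bijection induced by $m$. Both $M$ and $M^{-1}$ are
symmetric rational functions of the pair with nonvanishing denominators, and
so are holomorphic.

By \eqref{Phi}, the points $x=\bar\omega$ and $y=-\Phi_\omega(z+w,zw)$ satisfy
\begin{equation}\label{harmonic}
(x-z)(y-w)+(x-w)(y-z)=0.
\end{equation}
Now $m(a)-m(b)$ is a constant multiple of $(a-b)/((1-\tau a)(1-\tau b))$.
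Hence, for $\omega\ne\tau$, relation \eqref{harmonic} persists when $m$ is
applied to all four points. With $t=m(x)$ and $(u,v)=M(z+w,zw)$ it then reads
$(t-u)(m(y)-u)=v$, that is, $m(y)=\varphi_t(u,v)$. The case $\omega=\tau$
follows by continuity.
\end{proof}

To compare datums in $\HH$ we use, in the discrete and infinitesimal cases
respectively, the quantities
\[
[(u_1,u_2)]=\frac{|u_1-u_2|^2}{\im u_1\,\im u_2},\qquad
[(u_1,X)]=\frac{|X|^2}{(\im u_1)^2}.
\]
For a datum $\eta$ in $\D$, $[m(\eta)]$ equals $4\sinh^2|\eta|$ or $4|\eta|^2$
respectively, and so increases with $|\eta|$.

\begin{proof}[Proof of Theorem \ref{AY}]
Let $\delta$ be a nondegenerate datum in $G$. Choose $\tau\in\T$ at which the
continuous function $\omega\mapsto|\Phi_\omega(\delta)|$ is greatest, and take
$m,M$ as in Lemma \ref{model}. Put $\tilde\delta=M(\delta)$ and
$\zeta=\varphi_\infty(\tilde\delta)$. By that lemma each
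$\varphi_t(\tilde\delta)$ is a datum in $\HH$, and
\begin{equation}\label{max}
[\varphi_t(\tilde\delta)]\le[\zeta]\qquad(t\in\R).
\end{equation}
The datum $\zeta$ is nondegenerate. Otherwise $\varphi_0(\tilde\delta)$ would
be degenerate too, and so would $\tilde\delta$, since $u=\varphi_\infty$ and
$v=\varphi_\infty(\varphi_\infty-\varphi_0)$.

\smallskip
\emph{Step 1: a real cubic through the datum.}
There is a real polynomial $h$ of degree at most $3$ such that $k(u)=(u,h(u))$
satisfies $k(\zeta)=\tilde\delta$. Indeed, if
$\tilde\delta=((u_1,v_1),(u_2,v_2))$ is discrete, we need $h(u_j)=v_j$ for
$j=1,2$. If $\tilde\delta=((u_1,v_1),(X,Y))$ is infinitesimal, we need
$h(u_1)=v_1$ and $h'(u_1)=Y/X$; in this case set $u_2=u_1$. Impose also the
two conjugate conditions at $\bar u_1,\bar u_2$. The four conditions have a
unique solution of degree at most $3$, which is real by uniqueness.

For $f$ holomorphic on $\HH$ write
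\[
\Delta f=\frac{f(u_1)-f(u_2)}{u_1-u_2},\qquad
\Delta_jf=\frac{\im f(u_j)}{\im u_j}\quad(j=1,2),
\]
where $\Delta f$ means $f'(u_1)$ if $u_1=u_2$. Let
\[
f_t(u)=\varphi_t(k(u))=u+\frac{h(u)}{t-u}\qquad(t\in\R).
\]
Since $f_t(\zeta)=\varphi_t(\tilde\delta)$ is a datum in $\HH$, we have
$\Delta_jf_t>0$, and \eqref{max} says that
\begin{equation}\label{P}
P(t):=(\Delta_1f_t)(\Delta_2f_t)-|\Delta f_t|^2\ge0\qquad(t\in\R).
\end{equation}

\emph{Step 2: $h$ has degree at most $2$.}
As $t\to\pm\infty$ we have $f_t(u)=u+h(u)/t+O(t^{-2})$, locally uniformly in
$u$. Hence
\[
P(t)=\frac{L(h)}{t}+O(t^{-2}),\qquad\text{where }
L(h)=\Delta_1h+\Delta_2h-2\re\Delta h.
\]
Since $t$ takes both signs, \eqref{P} gives $L(h)=0$. The real-linear
functional $L$ annihilates $1$, $u$ and $u^2$, whereas
\[
L(u^3)=\sum_{j=1}^2\big(2\re u_j^2+|u_j|^2\big)-2\re(u_1^2+u_1u_2+u_2^2)
=|u_1-\bar u_2|^2>0.
\]
Therefore $h(u)=au^2+bu+c$ with $a,b,c$ real.

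\smallskip
\emph{Step 3: $k$ maps $\HH$ into $\widetilde G$.}
Fix $t\in\R$. Division of $h(u)$ by $t-u$ gives
\[
f_t(u)=\alpha u+\frac{\beta}{t-u}-(at+b),\qquad \alpha=1-a,\quad\beta=h(t).
\]
With $\xi_j=1/(t-u_j)\in\HH$ we have $\Delta f_t=\alpha+\beta\xi_1\xi_2$ and
$\Delta_jf_t=\alpha+\beta|\xi_j|^2$, so that
\begin{equation}\label{key}
P(t)=\alpha\beta\,|\xi_1-\bar\xi_2|^2.
\end{equation}
Thus $\alpha\beta\ge0$ by \eqref{P}. As $\alpha+\beta|\xi_1|^2>0$, the numbers
$\alpha,\beta$ are nonnegative and not both zero. Consequently $f_t$ maps
$\HH$ into $\HH$.

In particular $f_t(u)\ne t$, that is, $h(u)\ne(t-u)^2$, for all $t\in\R$ and
$u\in\HH$. So neither of the points $u\pm\sqrt{h(u)}$ is ever real. This
unordered pair varies continuously with $u\in\HH$ and lies in $\HH$ when
$u=u_1$. Hence it always lies in $\HH$, and $k(\HH)\subset\widetilde G$.

\smallskip
\emph{Step 4: conclusion.}
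The map $M^{-1}\circ k\circ m\in G(\D)$ sends the nondegenerate datum
$m^{-1}(\zeta)=(-\Phi_\tau)(\delta)$ to $\delta$. Therefore
\[
0<|\Phi_\tau(\delta)|\le\car\delta\le\kob\delta\le|\Phi_\tau(\delta)|.
\]
Thus $\Phi_\tau$ solves $\Car\delta$ and $0<\car\delta=\kob\delta$.

It remains to check that $G$ is taut. By Montel's theorem any sequence in
$G(\D)$ has a subsequence $(s_j,p_j)$ converging locally uniformly to some
$g=(s,p):\D\to\overline G$. If $g(\D)\not\subset G$, then for some $x\in\T$
the function $x^2-xs+p$ has a zero in $\D$. The functions $x^2-xs_j+p_j$ have
none, so by Hurwitz's theorem $x^2-xs+p\equiv0$. Then $g(\D)$ misses $G$, and
the subsequence is compactly divergent.
\end{proof}

\subsection{The characterization of $G$}

We can now prove \cite[Theorem 3.8]{ALY}.

\begin{definition}
A universal set for a domain $\Omega\subset\C^2$ is \emph{$G$-like} if it has
the form $\{\Psi_\omega:\omega\in\T\}$, where, for some $s,p\in\C(\Omega)$,
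\[
\Psi_\omega(\mu)=\frac{2\omega p(\mu)-s(\mu)}{2-\omega s(\mu)}
\qquad(\mu\in\Omega,\ \omega\in\T).
\]
\end{definition}

\begin{theorem}\label{main}
A domain $\Omega\subset\C^2$ is biholomorphic to $G$ if and only if it is a
Lempert domain with a $G$-like universal set.
\end{theorem}

\begin{proof}
If $F=(s,p):\Omega\to G$ is biholomorphic, then by Theorem \ref{AY} $\Omega$
is a Lempert domain and the functions $\Phi_\omega\circ F$ form a $G$-like
universal set.

Conversely, let $\Omega$ be a Lempert domain with a $G$-like universal set,
and put $F=(s,p)$. Since $|\Psi_\omega|<1$ for all $\omega\in\T$, Lemma
\ref{member} gives $F\in G(\Omega)$. Since $\Psi_\omega=\Phi_\omega\circ F$,
Lemma \ref{rigid} shows that $F$ maps $\Omega$ biholomorphically onto $G$.
\end{proof}

\section{Concluding remarks}\label{remarks}

The choice of the map $F$ and the proof that it is an injective immersion are
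taken from \cite{ALY}. There, surjectivity is proved by showing that the range
of $F$ contains many complex geodesics, which requires knowledge of the
geodesics of the target. Lemma \ref{rigid} uses only that the target is a
domain, so the `if' part of Theorem \ref{main} does not depend on Theorem
\ref{AY} at all. We claim no originality for this principle. Kosi\'nski and
Zwonek \cite{KZ} have already simplified and extended the results of Section
\ref{bidisc}, by treating planar domains with finite universal sets and by
embedding domains with such sets in polydiscs. A rigidity theorem for
holomorphic maps on a complete hyperbolic domain which preserve the geodesics
issuing from one point is proved, by way of properness, in
\cite[Theorem 1.1]{BKZ}.

Such results do not address the `only if' part of Theorem \ref{main}, which is
Theorem \ref{AY}. The proof of that theorem in \cite{AY04} uses operator
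theory; see \cite{Cos,JP,Mem} for further treatments. Pflug and Zwonek
\cite{PZ12}, and recently Edigarian \cite{Ed}, obtain the Lempert property of
$G$ by exhausting it with strongly linearly convex domains. That route relies
on Lempert's theorem and does not by itself identify the extremal functions.

The plan of finding a right inverse for an extremal $\Phi_\omega$ goes back to
\cite{AY04}, and the geodesics of $G$ are known to be rational of degree at
most two \cite{AY06,PZ05}. Relation \eqref{harmonic} is the classical
condition for harmonic conjugacy, and in this light the inclusion
$\Phi_\omega(G)\subset\D$ is the quadratic case of Laguerre's theorem on polar
derivatives \cite{Mar}. What appears to be new is the argument of Steps 1--3.
It proves universality and the equality $\car\delta=\kob\delta$ together, for
discrete and infinitesimal datums alike, with no division of geodesics into
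types.

Finally, identity \eqref{key} also recovers the minimality of the family
\eqref{Phi}. Given $\tau\in\T$, take $h\equiv1$ and
$\delta=M^{-1}(k(\zeta))$, where $\zeta$ is any nondegenerate datum in $\HH$.
Then $\alpha=\beta=1$, so $P(t)>0$ for every real $t$, and $\Phi_\tau$ is the
only member of the family that solves $\Car\delta$.

\end{document}
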